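\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\N}{\mathcal{N}}

\title{A short proof of the local limit theorem for triangles in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gilmer and Kopparty that, for every fixed $p\in(0,1)$, the number of triangles in $G(n,p)$ obeys a local central limit theorem. We resample the edges inside many disjoint sets of vertices. After one conditioning these sets act independently, so each needs to shrink the characteristic function only by a constant factor, and a variance computation shows that it does.
\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$, and let $G(n,p)$ be the random graph on $n$ vertices in which pairs are joined independently with probability $p$. Write $S_n$ for its number of triangles, and $\mu_n$ and $\sigma_n=\Theta(n^2)$ for the mean and standard deviation of $S_n$. Gilmer and Kopparty~\cite{GK} proved that, uniformly over integers $k$,
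\begin{equation}\label{eq:intro}
\Pr[S_n=k]=\frac{1}{\sqrt{2\pi}\,\sigma_n}\,e^{-(k-\mu_n)^2/(2\sigma_n^2)}+o(1/n^2).
\end{equation}
This paper gives a new proof of \eqref{eq:intro} (Theorem~\ref{thm:main}). Apart from Fourier inversion and the central limit theorem for the binomial distribution, it needs only first and second moments.

\subsection{Central Limit Theorems}

The asymptotic normality of $S_n$ is classical. Ruci\'nski~\cite{Ruc} determined when a subgraph count is asymptotically normal, and Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} obtained rates by Stein's method. For constant $p$ the quickest proof is by projection, as in Nowicki and Wierman~\cite{NW} and Janson~\cite{Jan}: up to a small error, $S_n$ is an affine function of the number of edges. These results do not determine individual probabilities. For that, one bounds the characteristic function $\psi_n(t)$ of $(S_n-\mu_n)/\sigma_n$ on the whole range $|t|\le\pi\sigma_n$.

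\subsection{Local Limit Theorems}

The proof in~\cite{GK} has three arguments for frequencies beyond a constant. The first exposes all edges outside a union of matchings and uses the Chernoff and Chebyshev inequalities. The other two begin with Cauchy--Schwarz decoupling. One of them then uses a Chernoff bound, and the other uses binomial anticoncentration and a high moment estimate.

Later work strengthened the theorem in several directions. Berkowitz~\cite{Ber16} obtained a rate of convergence, using hypercontractivity and quoting~\cite{GK} for large $|t|$. Berkowitz~\cite{Ber18} then treated cliques, and Sah and Sawhney~\cite{SS} all connected graphs, by iterated decoupling and hypercontractivity. For triangles in sparse graphs, R\"ollin and Ross~\cite{RR} covered $n^{-1}\ll p=O(n^{-1/2})$. Ara\'ujo and Mattos~\cite{AM} covered $4n^{-1/2}<p<1/2$, combining Stein's method, two rounds of decoupling, the Paley--Zygmund inequality and concentration bounds. Recently Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ} treated cliques in sparse graphs.

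\subsection{Our proof}

For constant $p$, the earlier proofs must show that certain random coefficients are well behaved outside an event of very small probability. Our proof has no such step. Any two edges of a triangle meet, so no triangle has an edge inside each of two disjoint vertex sets. We use this to bound $|\psi_n(t)|^2$ by an average of products with one factor for each of about $\sqrt{|t|}$ or more disjoint \emph{blocks} of vertices. It then suffices to keep each factor a constant distance below $1$, for which the expected value of a conditional variance is enough. No tail bound or higher moment is used.

Several ingredients are borrowed. The Fourier framework, the comparison with a partly resampled graph, and the treatment of triangles with several resampled edges as an $L^2$ error all come from~\cite{GK}. The warm-up in that paper with one perfect matching corresponds to blocks of size two. Auxiliary sets whose size depends on $t$ appear in~\cite{GK,AM}, and our treatment of small $|t|$ is the projection argument of~\cite{NW,Jan,Ber16}. Conditioning to make separated regions independent is a standard route to local limit theorems for random fields; see Dobrushin and Tirozzi~\cite{DT}. What we add is the use of many disjoint blocks, with size tuned to the frequency, and the two estimates for a single block. The argument is specific to triangles, and we do not recover the results on other graphs or on sparse $p$.

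\section{Notation and Preliminaries}

The vertex set is $[n]=\{1,\dots,n\}$, and $X_e$ is the indicator that the pair $e$ is an edge. Put $q=1-p$ and $\xi_e=X_e-p$. By independence, the products $\prod_{e\in J}\xi_e$ for distinct sets of pairs $J$ are orthogonal, with second moments $(pq)^{|J|}$. In the Appendix we use this to check that $\sigma_n=\Theta(n^2)$, and that $\sigma_n\le n^2/2$ for every $n\ge2$. Implicit constants may depend on $p$. We set
\[
R_n=\frac{S_n-\mu_n}{\sigma_n},\qquad \psi_n(t)=\E[e^{itR_n}],\qquad \N(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\qquad \delta=\frac{p^5q^3}{120},\qquad A=\frac4\delta .
\]

{\bf Fourier inversion.} For $x$ in the lattice $\mathbb{L}_n=(\mathbb{Z}-\mu_n)/\sigma_n$,
\begin{equation}\label{eq:inversion}
\sigma_n\Pr[R_n=x]=\frac1{2\pi}\int_{-\pi\sigma_n}^{\pi\sigma_n}e^{-itx}\psi_n(t)\,dt,
\qquad
\N(x)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-itx}e^{-t^2/2}\,dt .
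\end{equation}

We need one standard estimate, which we state in conditional form.

\begin{lemma}\label{lem:var}
Suppose that, given a random variable $\Xi$, the random variable $Z$ is a sum of finitely many independent terms, each confined to an interval of length $\pi$. If $\Var[Z\mid\Xi]\ge V$, where $V\in[0,1]$ is a function of $\Xi$, then
\[
|\E[e^{iZ}]|\le 1-\E[V]/10 .
\]
\end{lemma}

\begin{proof}
Condition on $\Xi$. Let $T$ be one of the terms and $T'$ an independent copy of it. Since $\cos y\le1-y^2/5$ for $|y|\le\pi$,
\[
|\E[e^{iT}]|^2=\E[\cos(T-T')]\le 1-\tfrac25\Var[T]\le e^{-2\Var[T]/5}.
\]
Multiplying over the terms gives $|\E[e^{iZ}\mid\Xi]|\le e^{-V/5}\le1-V/10$. Now average over $\Xi$.
\end{proof}

\section{Main Result}

\begin{theorem}[Gilmer and Kopparty~\cite{GK}]\label{thm:main}
For every fixed $p\in(0,1)$,
\[
\sup_{x\in\mathbb{L}_n}\bigl|\sigma_n\Pr[R_n=x]-\N(x)\bigr|\longrightarrow0\qquad\text{as }n\to\infty .
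\]
\end{theorem}

We deduce the theorem from three lemmas, proved in Sections~\ref{sec:small}--\ref{sec:big}.

\begin{lemma}\label{lem:small}
For each fixed $t$, we have $\psi_n(t)\to e^{-t^2/2}$.
\end{lemma}

\begin{lemma}\label{lem:mid}
If $A\le|t|\le\sigma_n/n$, then $|\psi_n(t)|\le e^{-\delta|t|/16}$.
\end{lemma}

\begin{lemma}\label{lem:big}
If $n\ge64$ and $\sigma_n/n\le|t|\le\pi\sigma_n$, then $|\psi_n(t)|\le e^{-\delta\sqrt{|t|}/32}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:inversion}, the supremum is at most
\begin{equation}\label{eq:L1}
\frac1{2\pi}\int_{-\infty}^{\infty}\Bigl|\psi_n(t)\mathbf 1_{|t|\le\pi\sigma_n}-e^{-t^2/2}\Bigr|\,dt .
\end{equation}
The integrand tends to $0$ pointwise by Lemma~\ref{lem:small}. For $n\ge64$, Lemmas~\ref{lem:mid} and~\ref{lem:big} bound it by the integrable function $\mathbf 1_{|t|\le A}+e^{-\delta\sqrt{|t|}/32}+e^{-t^2/2}$. Dominated convergence finishes the proof.
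\end{proof}

\noindent{\bf Remark.} The same lemmas give a rate if we quote a quantitative central limit theorem. By~\cite{BKR}, for fixed $p$ and smooth $h$ we have $|\E[h(R_n)]-\int h\N|=O((\|h\|_\infty+\|h'\|_\infty)/n)$. Hence $|\psi_n(t)-e^{-t^2/2}|=O((1+|t|)/n)$. Use this for $|t|\le(16/\delta)\log n$, and Lemmas~\ref{lem:mid} and~\ref{lem:big} for larger $|t|$. Then \eqref{eq:L1} is $O(\log^2n/n)$. For comparison, the bound in~\cite{CHZ} for constant $p\le1/2$ is $O(n^{-1+\epsilon})$.

\section{Setup for bounding $|\psi_n(t)|$}\label{sec:blocks}

Since $|\psi_n|$ is even, we take $t>0$. Put $\theta=t/\sigma_n$, so that $|\psi_n(t)|=|\E[e^{i\theta S_n}]|$ and $n^2\theta\ge t$.

Given an integer $m$ with $2\le m\le n/2$, fix $r=\lfloor n/(2m)\rfloor\ge n/(4m)$ disjoint \emph{blocks} $U_1,\dots,U_r\subseteq[n]$ of size $m$. Let $W$ be the set of remaining vertices, so $|W|\ge n/2$. Form a second graph by replacing $X_e$ with an independent copy $X'_e$ for every pair $e$ inside a block. Let $S'_n$ be its number of triangles.

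For a pair $e=uv$ inside $U_j$, define
\[
Y_e=X_e-X'_e,\qquad D_e=\sum_{w\notin U_j}X_{uw}X_{vw}.
\]
Thus $\E[Y_e]=0$ and $\E[Y_e^2]=2pq$, and $D_e$ involves no resampled pair. Let $I_j$ and $I'_j$ count the triangles inside $U_j$ in the two graphs. A triangle containing a resampled pair has two or three vertices in exactly one block. Therefore
\begin{equation}\label{eq:delta}
S_n-S'_n=\sum_{j=1}^r\Delta_j,\qquad\text{where}\qquad \Delta_j=\sum_{e\in\binom{U_j}2}D_eY_e+I_j-I'_j .
\end{equation}
Finally, let $H$ record the values $X_e$ for all pairs $e$ that join two different blocks.

\begin{lemma}\label{lem:blocks}
If $|\E[e^{i\theta\Delta_j}\mid H]|\le1-\delta$ for every $j$ and every value of $H$, then $|\psi_n(t)|\le e^{-\delta n/(8m)}$.
\end{lemma}

\begin{proof}
Let $X_F$ record the pairs that are not resampled. Given $X_F$, the counts $S_n$ and $S'_n$ are independent and identically distributed. By Cauchy--Schwarz,
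\[
|\psi_n(t)|^2\le\E\Bigl[\bigl|\E[e^{i\theta S_n}\mid X_F]\bigr|^2\Bigr]=\E[e^{i\theta(S_n-S'_n)}].
\]
Given $H$, the variable $\Delta_j$ depends only on the pairs inside $U_j$ (in both graphs) and the pairs between $U_j$ and $W$. These sets of pairs are disjoint for different $j$, so the $\Delta_j$ are independent given $H$. Hence
\[
|\psi_n(t)|^2\le\E\Bigl[\prod_{j=1}^r\bigl|\E[e^{i\theta\Delta_j}\mid H]\bigr|\Bigr]\le(1-\delta)^r\le e^{-\delta n/(4m)}.\qedhere
\]
\end{proof}

The main term of $\Delta_j$ is the bilinear form $\sum_eD_eY_e$. To verify the hypothesis of Lemma~\ref{lem:blocks}, we freeze one side of this form and apply Lemma~\ref{lem:var} to the other. For $\theta\le1/n$ we freeze the $D_e$, and for $\theta\ge1/n$ we freeze the $Y_e$.

{\bf The block size.} In each case we name a real number $x\ge1$ and let $m\ge2$ be the largest integer with $M:=\binom m2\le x$. Since $\binom{m+1}2\le3M$ and $m^2\le4M$,
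\begin{equation}\label{eq:size}
x/3\le M\le x\qquad\text{and}\qquad m\le2\sqrt x .
\end{equation}

\section{Small $|t|$}\label{sec:small}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By \eqref{eq:expand} and \eqref{eq:variance} in the Appendix, $R_n=a_nB_n+Q_n/\sigma_n$. Here $B_n$ is the number of edges normalized to have mean $0$ and variance $1$, the constants $a_n$ tend to $1$, and $\E[(Q_n/\sigma_n)^2]=O(1/n)$. The number of edges is binomial, so $B_n$ converges in distribution to a standard Gaussian. Hence so does $R_n$, and the characteristic functions converge pointwise.
\end{proof}

\section{Intermediate $|t|$}\label{sec:mid}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Here $\theta\le1/n$ and $t\ge A$. Take $x=(n\theta)^{-2}$. By \eqref{eq:size}, $m\le2/(n\theta)\le2n/t\le n/2$. Fix a block $U_j$ and condition throughout on a value of $H$. Sums over $e$ run over the $M$ pairs in $U_j$.

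Let $Z=\theta\sum_eD_eY_e$. Given the $D_e$, its terms are independent and lie in $[-1,1]$, because $D_e\le n$. Its conditional variance is
\[
V=2pq\,\theta^2\sum_eD_e^2\le\theta^2n^2M\le1 .
\]
Counting only common neighbors in $W$ gives $\E[D_e]\ge p^2n/2$. So
\[
\E[V]\ge2pq\,\theta^2M\,(p^2n/2)^2\ge p^5q/6\ge20\delta ,
\]
and Lemma~\ref{lem:var} gives $|\E[e^{iZ}]|\le1-2\delta$.

The counts $I_j$ and $I'_j$ are each distributed as $S_m$. Therefore
\[
\E\bigl|e^{i\theta\Delta_j}-e^{iZ}\bigr|\le\theta\,\E|I_j-I'_j|\le2\theta\sigma_m\le\theta m^2\le\frac4{n^2\theta}\le\frac4A=\delta .
\]
Thus $|\E[e^{i\theta\Delta_j}]|\le1-\delta$. Lemma~\ref{lem:blocks} now gives the result, since $n/m\ge t/2$.
\end{proof}

\section{Big $|t|$}\label{sec:big}

\begin{proof}[Proof of Lemma~\ref{lem:big}]
Here $1/n\le\theta\le\pi$. Take $x=\pi/\theta$. By \eqref{eq:size}, $m\le4/\sqrt\theta\le4\sqrt n\le n/2$. Again fix a block $U_j$ and condition throughout on a value of $H$.

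Let $\Xi$ record both graphs inside $U_j$. Given $\Xi$, the only randomness left in \eqref{eq:delta} is in the pairs between $U_j$ and $W$, and
\[
\theta\Delta_j=\text{constant}+\sum_{w\in W}\theta T_w,\qquad\text{where}\qquad T_w=\sum_{uv\in\binom{U_j}2}Y_{uv}X_{uw}X_{vw}.
\]
The $T_w$ are independent given $\Xi$. Each is a sum of $M$ terms of range at most $1$, so $\theta T_w$ is confined to an interval of length $\theta M\le\pi$.

Substitute $X_{uw}=p+\xi_{uw}$ in $T_w$. The coefficient of $\xi_{uw}\xi_{vw}$ is $Y_{uv}$, so orthogonality gives $\Var[T_w\mid\Xi]\ge p^2q^2\sum_eY_e^2$. Since $\theta|W|\ge\theta n/2\ge1/2$,
\[
\Var[\theta\Delta_j\mid\Xi]\ge V:=\tfrac12\,p^2q^2\,\theta\sum_eY_e^2 .
\]
We have $V\le\theta M/32\le1$ and $\E[V]=p^3q^3\theta M\ge p^3q^3\ge10\delta$. Lemma~\ref{lem:var} gives $|\E[e^{i\theta\Delta_j}]|\le1-\delta$. Lemma~\ref{lem:blocks} now gives the result, since $n/m\ge n\sqrt\theta/4\ge\sqrt t/4$.
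\end{proof}

\section{Appendix}

We compute the variance of $S_n$. The indicator of a triangle with edges $e,f,g$ is $(p+\xi_e)(p+\xi_f)(p+\xi_g)$. Each pair lies in $n-2$ triangles of the complete graph, and two pairs with a common vertex lie in exactly one. Expanding and summing,
\begin{equation}\label{eq:expand}
S_n-\mu_n=(n-2)p^2\sum_e\xi_e+Q_n,\qquad
Q_n=p\sum_{\{e,f\}:\,|e\cap f|=1}\xi_e\xi_f+\sum_{\text{triangles }\{e,f,g\}}\xi_e\xi_f\xi_g .
\end{equation}
By orthogonality,
\begin{equation}\label{eq:variance}
\sigma_n^2=(n-2)^2\binom n2p^5q+\E[Q_n^2],\qquad \E[Q_n^2]=\binom n3\bigl(3p^4q^2+p^3q^3\bigr).
\end{equation}
The first term of $\sigma_n^2$ is $\Theta(n^4)$ and the second is $O(n^3)$. Since $pq\le1/4$, we also have $\sigma_n^2\le\frac14(n^4/2+n^3/6)\le n^4/4$ for every $n\ge2$.

\end{document}
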